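\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand\Re{\operatorname{Re}}
\newcommand\eps{\varepsilon}
\newcommand\lle{\preccurlyeq}
\newcommand\BigO[1]{\mathcal{O}\left(#1\right)}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}

\begin{document}

\title[Divisor convolutions with large shifts]{The shifted convolution of generalized divisor functions with large shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate $\sum_{n\le x}d_k(n)d(n+h)$ for shifts $h$ that exceed $x$ by a fixed power. For every $k$ we obtain a power-saving error term in the range $h\le x^{33/28-\eps}$, and an asymptotic formula in the range $h\le x^{3/2-\eps}$. Topacogullari had reached $h\le x^{1-\eps}$. With the recently proved quasi-Riemann hypothesis, the power saved is independent of $k$.
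\end{abstract}

\maketitle

\section{Introduction}

Let $d_k$ be the $k$-fold divisor function, let $d=d_2$, and for a positive integer $h$ put
\[ D_k^+(x,h):=\sum_{n\le x}d_k(n)d(n+h),\qquad D_k^-(x,h):=\sum_{n\le x}d_k(n+h)d(n). \]
We ask how large $h$ may be in an asymptotic formula for these sums.

For $k=2$, Motohashi \cite{Mot94} obtained the error term $\mathcal O(x^{2/3+\eps})$ for $h\ll x^{2/3}$, and Meurman \cite{Meu01} saved a power of $x$ throughout the range $h\le x^{2-\eps}$. For $k=3$, Topacogullari \cite{Top16} obtained $\mathcal O(x^{8/9+\eps})$ for $h\ll x^{2/3}$. The case $k\ge4$ was studied by Linnik \cite{Lin63}, Motohashi \cite{Mot80}, Fouvry and Tenenbaum \cite{FT85} and Drappeau \cite{Dra17}. Topacogullari \cite{Top18} then proved an asymptotic formula for $D_k^\pm(x,h)$ with the error term
\begin{equation}\label{eq:old}
\BigO{x^{1-\frac4{15k-9}+\eps}+x^{\frac{56}{57}+\eps}}\quad\text{for}\quad h\ll x^{\frac{15}{19}}.
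\end{equation}
His method gives weaker error terms up to $h\ll x^{1-\eps}$, and he suggested that larger shifts might be accessible. For the smoothed sum, Lau \cite{Lau25} gave the error term $\mathcal O(x^{1-7\eta/128+\eps}+x^{127/128+\eps})$ for $h\ll x^{25/28-\eta}$. In related directions, Assing, Blomer and Li \cite{ABL21} made the Titchmarsh divisor problem uniform in the shift, and Walsh \cite{Wal26} established the leading term for the correlation of $d_k$ with $d_\ell$.

For large $h$ the main term has to distinguish $\log n$ from $\log(n+h)$. With $c_q$ the Ramanujan sum, define
\begin{align*}
p_{k,q}(u)&:=\frac1{\varphi(q)}\operatorname*{Res}_{s=1}\ e^{u(s-1)}\sum_{n\ge1}\frac{d_k(n)c_q(n)}{n^s},\\
P_{k,h}(u,v)&:=\sum_{q\ge1}\frac{c_q(h)}q\,p_{k,q}(u)\,(v+2\gamma-2\log q).
\end{align*}
The latter is a polynomial of total degree $k$.

\begin{thm}\label{thm:power}
Let $k\ge2$. For all $x\ge2$ and $h\ge1$,
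\begin{align}
D_k^+(x,h)&=\int_0^xP_{k,h}(\log\xi,\log(\xi+h))\,d\xi+\BigO{\big(x^{\frac{23}{24}}+x^{\frac58}h^{\frac7{22}}\big)(xh)^\eps},\label{eq:plus}\\
D_k^-(x,h)&=\int_0^xP_{k,h}(\log(\xi+h),\log\xi)\,d\xi+\BigO{x^{\frac7{12}}(x+h)^{\frac38+\eps}},\label{eq:minus}
\end{align}
and
\[ \sum_{n<h}d_k(n)d(h-n)=\int_0^hP_{k,h}(\log\xi,\log(h-\xi))\,d\xi+\BigO{h^{\frac{23}{24}+\eps}}. \]
The implied constants depend only on $k$ and $\eps$.
\end{thm}

Thus \eqref{eq:plus} saves a power of $x$ for $h\le x^{33/28-\eps}$, and \eqref{eq:minus} does so for $h\le x^{10/9-\eps}$. For $h\le x$ both error terms are $\mathcal O(x^{23/24+\eps})$, which improves on \eqref{eq:old} for every $k\ge4$. For $h\le x^{23/24}$ the main terms may be replaced by $x$ times a polynomial in $\log x$, as in \cite{Top18}.

The evaluation of the main term uses the theorem of the recent preprint \cite{OAI26} that no Dirichlet $L$-function vanishes in $\Re s>7/8$. It is used nowhere else. Without it, we prove \eqref{eq:plus} with the additional error $\mathcal O(x^{1-1/(5k)}(xh)^\eps)$, so the range $h\le x^{33/28-\eps}$ does not depend on \cite{OAI26}. Neither does our second theorem, which trades the power saving for a longer range.

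\begin{thm}\label{thm:log}
Let $k\ge2$ and $\eta>0$. There is a constant $C=C(k)$ such that, for large $x$ and $1\le h\le x^{3/2-\eta}$,
\[ D_k^+(x,h)=\int_0^xP_{k,h}(\log\xi,\log(\xi+h))\,d\xi+\BigO{x(\log\log x)^C}. \]
The integral is $\gg x(\log x)^k$. The implied constants depend only on $k$ and $\eta$.
\end{thm}

We do not reach Meurman's range $h\le x^{2-\eps}$ for $k\ge3$, nor the conjectured error $x^{1/2+\eps}$ for small shifts. The exponent $23/24$ was chosen for the sake of uniformity and is not optimized for small $h$. The limit $3/2$ reflects the exponent $2/3$ in the binary problem.

Here is an outline of the proof. We subtract from $d$ the beginning of its Ramanujan expansion, which accounts for the whole main term, and then open $d_k$. Unless two of the $k$ variables are large, we arrive at a bilinear sum of $d(mr+h)$ with $r\asymp N\le x^{1/4}$ and $m\asymp x/N$. The Cauchy--Schwarz inequality reduces it to sums
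\[ \sum_m w(m)\,d(r_1m+h)\,d(r_2m+h). \]
This step goes back to Bykovski\u\i{} and Vinogradov \cite{BV87}, Pitt \cite{Pit13} and Topacogullari \cite{Top18}. Merging several variables into $r$ is as in Lau \cite{Lau25}, and the initial subtraction is analogous to Drappeau's removal of characters of small conductor \cite{Dra17}.

When $h>x$, the arguments $r_im+h$ lie in short intervals. If $m$ runs over an interval of length $M$, we show that the error in the last sum is essentially
\[ hM^{-\frac12}+M^{\frac12}|h(r_1-r_2)|^{\frac14}. \]
The first term \emph{decreases} with $M$. We therefore use positivity to extend the sum over $m$ far beyond its original range, paying for this in the diagonal terms, where there is room to spare. The second term is controlled by confining $r_1$ and $r_2$ to a common short interval. Without the extension our power saving would end at $h=x^{9/8}$.

\section{Proof of Theorem \ref{thm:power}}\label{sec:main}

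We now allow $h$ to be any non-zero integer and put $d(-n):=d(n)$. Let $x_1,x_2\ge2$, and let $I\subset(0,\infty)$ be an interval on which
\[ \xi\asymp x_1\quad\text{and}\quad|\xi+h|\asymp x_2. \]
Until the end of Section \ref{sec:bilinear} we write
\[ x:=\min(x_1,x_2),\qquad X:=\max(x_1,x_2)=x^{1+\tau}, \]
so that $|I|\ll x$ and $h\ll X$. The notation $A\lle B$ means $A\ll X^\eps B$ for every $\eps>0$. A smooth function $w$ is \emph{adapted} to an interval of length $M$ if it is supported there and $w^{(j)}\ll_jM^{-j}$ for all $j\ge0$. Set
\[ \delta:=\begin{cases}\min\left(\frac1{24},\frac{5-28\tau}{88}\right)&\text{if }x_1\le x_2,\\[2pt] \frac{1-9\tau}{24}&\text{if }x_1>x_2.\end{cases} \]
We will prove that
\begin{equation}\label{eq:local}
\sum_{n\in I}d_k(n)d(n+h)-\int_IP_{k,h}(\log\xi,\log|\xi+h|)\,d\xi\lle x^{1-\delta}.
\end{equation}
In the two cases $x^{1-\delta}$ equals $\max(x^{23/24},x^{5/8}X^{7/22})$ and $x^{7/12}X^{3/8}$ respectively. Both expressions increase with $x$ and $X$, and $P_{k,-h}=P_{k,h}$. Theorem \ref{thm:power} therefore follows by dividing the ranges of $n$ and $|n+h|$ dyadically. For $D_k^+$ only the first case occurs, and for $D_k^-$ only the second. Since \eqref{eq:local} is trivial for $\delta\le0$, we assume $\delta>0$.

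\subsection{Splitting the two divisor functions}

Put $\lambda_q(\xi):=\log|\xi|+2\gamma-2\log q$, and for $1\le R\le X$ let
\[ d_R^\sharp(n):=\sum_{q\le R}\frac{c_q(n)}q\lambda_q(n),\qquad d_R^\flat:=d-d_R^\sharp. \]
From $c_q(n)=\sum_{a\mid(q,n)}a\mu(q/a)$ we get
\begin{equation}\label{eq:sharp}
d_R^\sharp(n)=\sum_{a\mid n,\ a\le R}\psi_a(n),\qquad\psi_a(\xi):=\sum_{j\le R/a}\frac{\mu(j)}j\lambda_{aj}(\xi).
\end{equation}
In particular $d_R^\flat(n)\lle1$ for $0<|n|\ll X$. The next lemma, proved in Sections \ref{sec:smooth} and \ref{sec:bilinear}, contains our two main estimates.

\begin{lemma}\label{lem:main}
Let $1\le R\le x^{2\delta}$ and $N_0:=x^{2\delta}x_1/x$. Let $\alpha_m,\beta_n\lle1$ be sequences on the positive integers, with $\beta_n$ supported on $n\asymp N$.

If $NX^{1/2}\ll x^{1-2\delta}$, and $v_i$ is adapted to $[A_i/2,2A_i]$ for $i=1,2$, then
\begin{equation}\label{eq:first}
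\sum_{a_1a_2n\in I}v_1(a_1)v_2(a_2)\beta_n\,d_R^\flat(a_1a_2n+h)\lle xR^{-\frac12}.
\end{equation}

If $N_0\le N\ll x_1^{1/4}$, then
\begin{equation}\label{eq:second}
\sum_{mn\in I}\alpha_m\beta_n\,d_R^\flat(mn+h)\lle xR^{-\frac12}.
\end{equation}
\end{lemma}

Open $d_k$ and localize its variables by a smooth dyadic partition of unity at $A_1\ge\dots\ge A_k\ge1$, where $A:=A_1\cdots A_k\asymp x_1$. Call $A_i$ small if $A_i\le A^{1/4}$, and let $S$ be the product of the small $A_i$. Note that $N_0^2\le x_1^{1/4}$ in both cases.

Suppose that $S\ge N_0$. Then either one small $A_i$ is at least $N_0$, or a product of small $A_i$ lies in $[N_0,N_0^2]$. In either event \eqref{eq:second} applies.

Suppose that $S<N_0$. At most three $A_i$ are not small, so
\[ N:=A_3\cdots A_k\le S(A/S)^{\frac13}\ll N_0^{\frac23}x_1^{\frac13}. \]
Hence \eqref{eq:first} applies provided that $20\delta+3\tau\le1$ if $x_1\le x_2$, and $20\delta+9\tau\le1$ if $x_1>x_2$. The second inequality is clear. In the first, the left side is largest at $\tau=1/21$, where it equals $41/42$. We conclude that
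\begin{equation}\label{eq:flat}
\sum_{n\in I}d_k(n)d_R^\flat(n+h)\lle xR^{-\frac12}\quad\text{for}\quad1\le R\le x^{2\delta}.
\end{equation}

\subsection{The main term}

Write $n=gn'$ with $g=(n,q)$, and expand $c_q(gn'+h)$ in the characters $\chi(n')$ modulo $q/g$. Summed over $g$ and $\chi$, the absolute values of the coefficients are at most $\sum_{a\bmod q}|c_q(a)|\le qd(q)$. The coefficient of the principal character is the average of $c_q(an+h)$ over the units $a$ modulo $q$, which is $c_q(h)c_q(n)/\varphi(q)$.

The series $\sum_{n'}d_k(gn')\chi(n')n'^{-s}$ equals $L(s,\chi)^k$ times a finite Euler product. This product, even with its coefficients replaced by their absolute values, is at most $d(q)^{\mathcal O(1)}$ in $\Re s\ge1/2$. Cauchy's formula on the circle $|s-1|=1/(2\log3q)$ shows that
\begin{equation}\label{eq:coeff}
\text{the coefficients of $p_{k,q}$ are }\ll q^{-1}(d(q)\log3q)^{\mathcal O(1)}.
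\end{equation}
By \cite{OAI26} and Littlewood's classical argument, $L(s,\chi)\ll(q|s|)^\eps$ for $\Re s\ge7/8+\eps$ and $|s-1|\gg1$. Perron's formula now gives, for $y\ge1$,
\begin{equation}\label{eq:perron}
\sum_{n\le y}d_k(n)c_q(n+h)=c_q(h)\int_0^yp_{k,q}(\log\xi)\,d\xi+\BigO{q^{1+\eps}y^{\frac78+\eps}}.
\end{equation}
We apply partial summation, sum over $q\le R$, and complete this sum using \eqref{eq:coeff} and $|c_q(h)|\le(q,h)$. The result is
\[ \sum_{n\in I}d_k(n)d_R^\sharp(n+h)-\int_IP_{k,h}(\log\xi,\log|\xi+h|)\,d\xi\lle Rx_1^{\frac78}+\frac xR. \]
For $R=x^{2\delta}$ we have $Rx_1^{7/8}\le x^{1-\delta}$ in both cases. With \eqref{eq:flat} this proves \eqref{eq:local}.

If we use the hyperbola method instead of \cite{OAI26}, then \eqref{eq:perron} holds with the error
\begin{equation}\label{eq:classical}
\BigO{q^{2+\eps}y^{1-\frac1k+\eps}}.
\end{equation}
This replaces $Rx_1^{7/8}$ by $R^2x_1^{1-1/k}$. The choice $R=x^{2\min(\delta,1/(5k))}$ then gives the variant of \eqref{eq:plus} stated in the introduction.

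\section{A divisor sum with two linear forms}

Both parts of Lemma \ref{lem:main} rest on the following result. It extends the estimates of \cite{Top17} to short intervals and unrestricted shifts. In this section all parameters are bounded by a fixed power of $X$, and $\theta:=7/64$.

\begin{lemma}\label{lem:binary}
Let $r_1,r_2\ge1$ and $f_1,f_2$ be integers with $H:=r_1f_2-r_2f_1\ne0$. Suppose that $|r_i\xi+f_i|\asymp X_i$ for $i=1,2$ on an interval of length $M\ge1$. Let $F(q,\xi)$ be smooth, supported on $\xi$ in this interval and $q\asymp Q\ll X_1^{1/2}$, with $\partial_q^i\partial_\xi^jF\ll Q^{-i}M^{-j}$. Let $\mathfrak m(q,u)$ be the mean value of $m\mapsto1_{q\mid r_1m+f_1}c_u(r_2m+f_2)$ on $\mathbb Z$. Then
\[ \sum_{\substack{q,m\\q\mid r_1m+f_1}}F(q,m)d(r_2m+f_2)-\sum_{q,u}\frac{\mathfrak m(q,u)}u\int F(q,\xi)\lambda_u(r_2\xi+f_2)\,d\xi\lle\kappa E. \]
Here $r_0:=(r_2,r_1^\infty)$, $\kappa:=r_0+(H,r_0r_1r_2)$, and, for any $H_*\ge\max(|H|,r_1^2r_2^2)$,
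\begin{equation}\label{eq:E}
E^2:=\frac{X_1X_2}M+MH_*^{\frac12}\bigg(1+\frac{r_2M}{X_2}\Big(\frac{r_1X_2}{H_*}\Big)^{2\theta}\bigg).
\end{equation}
\end{lemma}

\subsection{The Kuznetsov formula and its Bessel transforms}

We quote the spectral theory of Deshouillers and Iwaniec \cite{DI82}, extended to nebentypus in \cite{Dra17}, in the form given in \cite[Section 2]{Top17}.

Let $L=rs$ with $(r,s)=1$, and let $\chi$ be an even character modulo $q_0\mid r$. The symbol $\int d\varpi$ combines the sums over orthonormal bases of Maa\ss{} and holomorphic cusp forms and the integral over Eisenstein series, all of level $L$ and nebentypus $\chi$. Let $t_\varpi$ be the spectral parameter, with $t_\varpi:=(\ell-1)/2$ for holomorphic forms of weight $\ell$. It is real, except for the exceptional forms, where $t_\varpi=\pm i\vartheta_\varpi$ with $0<\vartheta_\varpi\le\theta$ by Kim and Sarnak \cite{Kim03}. Let $\rho_\varpi$ and $\rho'_\varpi$ be the suitably normalized Fourier coefficients at the cusps $\infty$ and $1/s$.

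For $m,n\ge1$, $\sigma=\pm1$ and $f\in C_c^\infty(0,\infty)$, the Kuznetsov formula \cite[Theorem 2.3]{Top17} states that
\begin{equation}\label{eq:kuz}
\sum_{(c,r)=1}\overline\chi(c)\frac{S(m,\sigma n\overline r;sc)}{sc\sqrt r}f\Big(\frac{4\pi\sqrt{mn}}{sc\sqrt r}\Big)=\int\overline{\rho_\varpi(m)}\rho'_\varpi(\sigma n)\hat f(\varpi)\,d\varpi,
\end{equation}
with $\hat f(\varpi)=\int\mathcal K_\varpi(y)f(y)\,dy/y$. Up to bounded factors, and with $t=t_\varpi$, the Bessel kernel $\mathcal K_\varpi(y)$ is
\begin{equation}\label{eq:kernels}
\int_{\mathbb R}\cos(y\cosh u)e^{2itu}du,\quad\int_{-\pi}^\pi e^{iy\sin u-2itu}du\quad\text{or}\quad\int_{\mathbb R}\cos(y\sinh u)e^{2itu}du.
\end{equation}
The first two are the non-holomorphic and holomorphic kernels for $\sigma=1$. The third is the kernel for $\sigma=-1$, where holomorphic forms do not occur. For $T,W\ge1$ we have
\begin{align}
\int_{|t_\varpi|\le T}\Big|\sum_{K<n\le2K}a_n\rho'_\varpi(\sigma n)\Big|^2d\varpi&\lle\Big(T^2+\frac{q_0^{1/2}K}L\Big)\|a\|_2^2,\label{eq:sieve}\\
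\int_{|t_\varpi|\le T}|\rho_\varpi(m)|^2d\varpi&\lle T^2+T^\eps\frac{(q_0(m,L)m)^{1/2}}L,\label{eq:single}\\
\sum_{\varpi\text{ exc.}}|\rho_\varpi(m)|^2W^{4\vartheta_\varpi}&\lle1+W\frac{(q_0(m,L)m)^{1/2}}L;\label{eq:exc}
\end{align}
see Theorem 2.6, Lemma 2.7 and the proof of Lemma 2.9 in \cite{Top17}.

We need the following variant of \cite[Lemma 3]{Jut99}, valid for all frequencies $\omega$.

\begin{lemma}\label{lem:bessel}
Let $f(y)=e^{i\omega y}g(y)$, where $\omega\in\mathbb R$, and $g$ is supported on $y\asymp y_0\ge X^{-\mathcal O(1)}$ with $g^{(j)}\ll y_0^{-j}$. Put $\cT^2:=1+y_0+y_0^2|\omega^2-\sigma|$. Then
\[ \hat f(\varpi)\lle\frac1\cT\Big(1+\frac{|t_\varpi|}\cT\Big)^{-3}\quad\text{and}\quad\hat f(\varpi)\lle\frac1\cT\Big(1+\frac{y_0^{-2\vartheta_\varpi}}{1+y_0|\omega|}\Big) \]
for non-exceptional and exceptional $\varpi$ respectively.
\end{lemma}

\begin{proof}
Insert \eqref{eq:kernels} and integrate over $y$ first. This gives integrals of the form $\int G(v(u))e^{\pm2itu}du$. Here $G(v)=\int g(y)e^{ivy/y_0}dy/y$ is uniformly a Schwartz function, and $v(u)=y_0(\omega\pm\phi(u))$ with $\phi=\cosh$, $\sin$ or $\sinh$. Put $v_\pm:=y_0(\omega\pm\sqrt\sigma)$. Since $\phi'^2=|\phi^2-\sigma|$ and $y_0(1+|\omega|)\ll\cT^2$, we have
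\[ v'^2=|v-v_+||v-v_-|,\qquad(1+|v_+|)(1+|v_-|)\asymp\cT^2. \]
Together with $\phi''=\pm\phi$, this gives $v^{(j)}\ll\cT^j(1+|v|)$ for $j\ge1$. The $j$-th derivative of $G(v(u))$ is therefore $\ll\cT^j(1+|v|)^{-4}$. Moreover, as $|v_+-v_-|=2y_0$,
\[ \int\frac{du}{(1+|v|)^3}\ll\int_{\mathbb R}\frac{(1+|v|)^{-3}\,dv}{|v-v_+|^{1/2}|v-v_-|^{1/2}}\ll\frac{\log(2+1/y_0)}\cT. \]
Integration by parts in $u$ proves the first bound.

For exceptional $\varpi$, the kernel is a bounded combination of $Y_{\pm2\vartheta_\varpi}$ or a bounded multiple of $K_{2\vartheta_\varpi}$. So $\mathcal K_\varpi^{(j)}(y)\lle(1+1/y)^j(1+y^{-2\vartheta_\varpi})$, and integration by parts in $y$ gives
\[ \hat f(\varpi)\lle(1+y_0^{-2\vartheta_\varpi})(1+|\omega|\min(1,y_0))^{-j}. \]
If $y_0\le1$, then $\cT\asymp1+y_0|\omega|$ and we take $j=2$. If $y_0>1$ and $|\omega|>X^\eps$, we take $j$ large. In the remaining case $|e^{2itu}|\lle1+|v|$, and the preceding paragraph gives $\hat f(\varpi)\lle1/\cT$.
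\end{proof}

Let $f$ be as in Lemma \ref{lem:bessel} with $\sigma=\operatorname{sgn}(\pm H)$. Apply \eqref{eq:kuz} with $m=|H|$, divide the spectrum dyadically, and use Cauchy--Schwarz with \eqref{eq:sieve}--\eqref{eq:exc} and $W=(H_*/|H|)^{1/2}$. With $U:=(q_0(H,L)H_*)^{1/2}/L$ this gives
\begin{multline}\label{eq:kloos}
\bigg|\sum_{K<n\le2K}a_n\sum_{(c,r)=1}\overline\chi(c)\frac{S(H,\pm n\overline r;sc)}{sc\sqrt r}f\Big(\frac{4\pi\sqrt{|H|n}}{sc\sqrt r}\Big)\bigg|^2\\
\lle\|a\|_2^2\Big(1+\frac{q_0^{1/2}K}{L\cT^2}\Big)\bigg(\cT^2+U+\frac{1+U}{(1+y_0|\omega|)^2}\Big(\frac{|H|}{y_0^2H_*}\Big)^{2\theta}\bigg).
\end{multline}

\subsection{Proof of Lemma \ref{lem:binary}}

After changing the signs of $m,f_1,f_2$ if necessary, we may assume $r_2\xi+f_2>0$. Only those $q$ contribute for which $g:=(q,r_1)$ divides $f_1$. Dividing $q,r_1,f_1,H,Q,X_1$ by $g$ preserves the hypotheses and does not increase $\kappa E$. It is therefore enough to treat the terms with $(q,r_1)=1$. Put $T_i:=X_i/(r_iM)\gg1$.

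For such $q$, the integer $r_2m+f_2$ runs through a class $n_q$ modulo $r_2q$ with
\[ n_q\equiv f_2\pmod{r_2},\qquad r_1n_q\equiv H\pmod{r_2q}. \]
We apply the Voronoi formula for this progression \cite[Theorem 2.1]{Top17}. Its main term is the stated one, because $\mathfrak m(q,u)=1_{u\mid r_2q}\,c_u(n_q)/q$. With $B^+:=-2\pi Y_0$ and $B^-:=4K_0$, the other terms are
\begin{equation}\label{eq:dual}
\frac1q\sum_\pm\sum_{u\mid r_2q}\sum_{n\ge1}d(n)\frac{S(n_q,\pm n;u)}u\int B^\pm\Big(\frac{4\pi}u\sqrt{n(r_2\xi+f_2)}\Big)F(q,\xi)\,d\xi.
\end{equation}
Integration by parts and the decay of $K_0$ allow us to assume $\sqrt{nX_2}/u\lle T_2$ for $B^+$, and $\sqrt{nX_2}/u\lle1$ for $B^-$. For later use, note that by Weil's bound and $B^\pm(z)\ll z^{-1/2}$, the expression \eqref{eq:dual} for a single $q$ is
\begin{equation}\label{eq:weil}
\lle(r_2qT_2)^{\frac12}=(qX_2/M)^{\frac12}.
\end{equation}

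To sum over $q$, we factor the Kloosterman sums as in \cite{Top17}, where an idea of Blomer and Mili\'cevi\'c \cite{BM15} is used. Write $r_2=r_0r'$ and $u=u_0u_1$, with $u_0\mid r_0$ and $u_1b=r'q$. Fix $u_0$ and $b$, and put
\[ r:=r_1u_0^2,\qquad s:=\frac{r'}{(r',b)},\qquad L:=rs\mid r_0r_1r_2. \]
Then $u_1=sc$ and $q=cb/(r',b)$, where $c$ runs over the positive integers coprime to $r$. Also
\[ \frac{S(n_q,\pm n;u)}u=\sqrt{r_1}\,S(f_2,\pm n\overline{sc}^2;u_0)\frac{S(H,\pm n\overline r;sc)}{sc\sqrt r}. \]
Expand the sum of modulus $u_0$ as $\sum_\chi\gamma_\chi(n)\overline\chi(c)$, over the even characters modulo $u_0$. Parseval's identity and Weil's bound give $\sum_\chi|\gamma_\chi(n)|^2\lle u_0(n,u_0)$, whence
\begin{equation}\label{eq:gamma}
\sum_\chi\Big(\sum_{K<n\le2K}|d(n)\gamma_\chi(n)|^2\Big)^{\frac12}\lle u_0K^{\frac12}.
\end{equation}

Restrict $n$ to $(K,2K]$, fix $\xi$, and set
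\[ z:=\frac{b\sqrt{KX_2}}{u_0r'Q},\qquad y:=\frac{4\pi\sqrt{|H|n}}{sc\sqrt r}\asymp y_0:=z\Big(\frac{|H|}{r_1X_2}\Big)^{\frac12}. \]
The argument of $B^\pm$ is $\omega_\xi y\asymp z$, where $\omega_\xi^2:=r_1(r_2\xi+f_2)/|H|$. Insert a redundant smooth cutoff to $y\asymp y_0$. Since $q$ is a constant multiple of $\sqrt n/y$, Mellin inversion in $q$ separates $n$ from $y$ in $F(q,\xi)/q$. The Mellin transform decays rapidly, so this contributes a factor $\mathcal O(1/Q)$.

We are left with test functions as in Lemma \ref{lem:bessel}, multiplied by a factor $\lle(1+z)^{-1/2}$. For $B^+$ and $z\ge1$ we have $\omega=\pm\omega_\xi$ and $\sigma=\operatorname{sgn}H$, so that
\[ y_0^2|\omega^2-\sigma|=y_0^2\frac{r_2|r_1\xi+f_1|}{|H|}\asymp z^2\frac{T_1}{T_2}. \]
In all other cases $\omega=0$ and $z\lle1$. Now $z\lle T_2$, and each of $|H|$, $r_1X_2$, $r_2X_1$ is bounded by a constant times the sum of the other two. In every case it follows that
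\[ z^2\frac{T_1}{T_2}\lle\cT^2\lle T_1T_2. \]
Since $Q^2\ll X_1$, we deduce
\[ \frac{u_0^{1/2}K}L=\frac{u_0^{1/2}r'(r',b)Q^2z^2}{b^2r_1X_2}\ll z^2\frac{T_1}{T_2}\lle\cT^2. \]

Apply \eqref{eq:kloos} with $q_0=u_0$, use \eqref{eq:gamma}, and integrate trivially over $\xi$. The square of the contribution of $u_0$, $b$, $K$ is then
\[ \lle\frac{u_0^4}{r_0^2b^2}\cdot\frac{Mr_1r_2z^2}{T_2(1+z)}\bigg(T_1T_2+U+\frac{1+U}{(1+y_0|\omega|)^2}\Big(\frac{r_1X_2}{z^2H_*}\Big)^{2\theta}\bigg). \]
Here $z^2/(1+z)\lle T_2$, $1+z\lle1+y_0|\omega|$ and $Mr_1r_2T_1T_2=X_1X_2/M$. Furthermore
\[ \frac{u_0^4}{r_0^2}r_1r_2(1+U)\le\big(r_0^2+r_0^{\frac32}(H,L)^{\frac12}(r',b)\big)H_*^{\frac12}\ll\kappa^2(r',b)H_*^{\frac12}. \]
So the contribution itself is $\lle\kappa E\,(r',b)^{1/2}/b$. Summing over $u_0\mid r_0$, $b\ll r'Q$ and dyadic $K$ proves the lemma. \qed

\section{Proof of \eqref{eq:first}}\label{sec:smooth}

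We may assume $A_2\le A_1$ and $A_1A_2N\asymp x_1$. The integers within $\mathcal O(x^{1-\delta})$ of the endpoints of $I$ contribute $\lle x^{1-\delta}$. Elsewhere, the indicator function of $I$ is a sum of $\mathcal O(\log x)$ functions $w$, each adapted to a subinterval of some length $D$ with $x^{1-\delta}\le D\ll x$.

For each $w$ and $n$, apply Lemma \ref{lem:binary} with $q=a_2$, $m=a_1a_2$ and
\[ (r_1,f_1,r_2,f_2)=(1,0,n,h),\qquad F(q,\xi)=v_1(\xi/q)v_2(q)w(n\xi). \]
Here $X_1=x_1/N$, $X_2=x_2$, $M\asymp D/N$ and $\kappa\ll(h,n)$, and we may take $H_*\asymp X$. Thus $E^2\ll Xx^\delta+xX^{1/2}/N$. After summation over $n$, the error is
\[ \lle NX^{\frac12}x^{\frac\delta2}+\big(xNX^{\frac12}\big)^{\frac12}\ll x^{1-\delta}, \]
and the main term is
\[ \sum_n\beta_n\sum_q\frac1q\sum_{u\mid nq}\frac{c_u(h)}u\int F(q,\xi)\lambda_u(n\xi+h)\,d\xi. \]

With $d_R^\sharp$ in place of $d$, we use \eqref{eq:sharp} and replace the sums of $a_1$ over progressions by integrals. This gives the same main term restricted to $u\le R$, with an error
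\[ \lle NA_2R\ll X^{\frac14}x^{\frac12+\delta}\ll x^{1-\delta}. \]
The terms with $u>R$ contribute $\lle x\sum_{u>R}(u,h)u^{-2}\lle x/R$. As $R\le x^{2\delta}$, this proves \eqref{eq:first}.

\section{Proof of \eqref{eq:second}}\label{sec:bilinear}

\subsection{Correlations of $d_R^\flat$}

\begin{lemma}\label{lem:corr}
In the setting of Lemma \ref{lem:binary}, let $f_1=f_2=h$ with $(r_1r_2,h)=1$, and let $X_1=X_2=Y\ge X^{1/2}$. Let $w$ be adapted to the given interval of length $M$, and write
\[ [G_1,G_2]:=\sum_mw(m)G_1(r_1m+h)G_2(r_2m+h). \]
Then, for $1\le R\le R'\le Y^{1/5}$,
\begin{align}
[d_R^\flat,d_R^\flat]&\ll M\Delta+X^\eps\kappa E,\label{eq:corr1}\\
[d_{R'}^\sharp-d_R^\sharp,\,d_{R'}^\sharp-d_R^\sharp]&\ll M\Delta+X^\eps R'^2,\label{eq:corr2}
\end{align}
where
\[ \Delta:=d(r_1)d(r_2)(\log X)^2\sum_{a\mid H}\frac1{a+R}\lle\frac1R. \]
\end{lemma}

\begin{proof}
Let $\mathfrak s(q_1,q_2)$ be the mean value of $c_{q_1}(r_1m+h)c_{q_2}(r_2m+h)$, and put
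\[ \mathcal M(q_1,q_2):=\frac{\mathfrak s(q_1,q_2)}{q_1q_2}\int w(\xi)\lambda_{q_1}(r_1\xi+h)\lambda_{q_2}(r_2\xi+h)\,d\xi. \]
The function $\mathfrak s$ is multiplicative in the pair $(q_1,q_2)$. If $p\nmid r_1r_2$, orthogonality gives $\mathfrak s(p^a,p^b)=1_{a=b}\,c_{p^a}(H)$. If $p\mid r_i$, then $c_{p^a}(r_im+h)=\mu(p^a)$ for all $m$. Hence $\mathfrak s(q_1,q_2)$ vanishes unless $q_i=u_iv$ with $u_i\mid r_i$ and $(v,r_1r_2)=1$, and then $|\mathfrak s(q_1,q_2)|\le(v,H)$. If moreover $\max(q_1,q_2)>R$, then $v>R/(u_1u_2)$. Using $(v,H)\le\sum_{a\mid(v,H)}a$, we find
\begin{equation}\label{eq:tail}
\sum_{\max(q_1,q_2)>R}\frac{|\mathfrak s(q_1,q_2)|}{q_1q_2}\log(q_1X)\log(q_2X)\ll\Delta.
\end{equation}

Let $\mathcal M_0:=\sum_{q_1,q_2\le R}\mathcal M(q_1,q_2)$. Inserting \eqref{eq:sharp} and replacing sums over progressions by integrals gives
\[ [d_R^\sharp,d_R^\sharp]=\mathcal M_0+\mathcal O(X^\eps R^2). \]
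The same argument, combined with \eqref{eq:tail}, proves \eqref{eq:corr2}. Next, \eqref{eq:sharp}, the Voronoi formula with the bound \eqref{eq:weil}, and \eqref{eq:tail} show that both $[d_R^\sharp,d]$ and $[d,d_R^\sharp]$ equal
\[ \mathcal M_0+\BigO{M\Delta+X^\eps R^{\frac32}(Y/M)^{\frac12}}. \]
Since $M\ll Y$, both $R^2$ and $R^{3/2}(Y/M)^{1/2}$ are $\ll YM^{-1/2}\le E$.

It remains to consider $[d,d]$. Choose a smooth $V$ with $V(y)+V(1/y)=2$ and $V(y)=0$ for $y\ge2$, so that $d(n)=\sum_{q\mid n}V(q/\sqrt{|n|})$. Use this for the first factor, partition $q$ dyadically and apply Lemma \ref{lem:binary}. Because $1_{q\mid n}=q^{-1}\sum_{q_1\mid q}c_{q_1}(n)$, the main term is $\sum_{q_1,q_2}\mathcal M(q_1,q_2)$, except that $\lambda_{q_1}(n)$ is replaced by
\[ \sum_{j\ge1}\frac1jV\Big(\frac{jq_1}{\sqrt{|n|}}\Big)=\lambda_{q_1}(n)+\BigO{q_1Y^{-\frac12}}. \]
This formula follows by Mellin inversion, as the Mellin transform of $V$ is odd with residue $2$ at $0$. We use it for $q_1,q_2\le R$, with a total error $\ll X^\eps MRY^{-1/2}\ll M/R\ll M\Delta$. For the other terms we bound the sum over $j$ by $\mathcal O(\log X)$ and use \eqref{eq:tail}. Hence $[d,d]=\mathcal M_0+\mathcal O(M\Delta+X^\eps\kappa E)$. The four copies of $\mathcal M_0$ cancel in $[d_R^\flat,d_R^\flat]$.
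\end{proof}

\subsection{Lengthening the outer sum}

Let $S(G)$ be the sum in \eqref{eq:second} with $G$ in place of $d_R^\flat$. With $R':=x^{1/5}$ we split
\[ d_R^\flat=G_1+G_2,\qquad G_1:=d_{R'}^\flat,\quad G_2:=d_{R'}^\sharp-d_R^\sharp. \]
Let $J$ and $Z$ be parameters with
\begin{equation}\label{eq:JZ}
1\le J\le Nx/x_1,\qquad1\le Z\le x_2/x.
\end{equation}
Fix a small constant $c>0$. By subdividing $I$ we may assume $|I|\le cx$. Cut the range of $n$ into $\mathcal O(N/J)$ intervals $\cN$ of length $cJ$. Choose $\xi_0\in I$, and let $m_\cN$ be $\xi_0$ divided by the midpoint of $\cN$. For $n\in\cN$ and real $m$,
\[ mn-\xi_0=(m-m_\cN)n+\mathcal O(cx). \]
So $mn\in I$ forces $m-m_\cN\ll cx/N$. On the other hand, $|mn+h|\asymp x_2$ still holds in the longer range $m-m_\cN\ll cZx/N$, which may include negative $m$.

Restrict $m$ to the shorter range and remove the condition $mn\in I$ by Perron's formula. This costs a factor $\log X$ and twists $\alpha_m$, $\beta_n$ by $m^{it}$, $n^{it}$, which we absorb into the coefficients. Write $n=n_0r$ with $n_0\mid h^\infty$ and $(r,h)=1$. There are $\lle1$ values of $n_0$, and we fix one. Apply Cauchy--Schwarz to the $\mathcal O(x/J)$ pairs $(\cN,m)$. By positivity we then let $m'=n_0m$ run over all integers in $n_0$ times the longer range. The square of the sum under consideration is thus
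\[ \lle\frac xJ\sum_\cN\sum_{m'}w_\cN(m')\bigg|\sum_{\substack{n_0r\in\cN\\(r,h)=1}}\beta_{n_0r}G(rm'+h)\bigg|^2, \]
where $w_\cN\ge0$ is adapted to an interval of length $M\asymp Zn_0x/N$.

Open the square. The terms $r_1=r_2$ contribute $\lle x^2Z/J$. In the others, $\ell:=r_1-r_2$ satisfies $0<|\ell|\le J/n_0$, and
\[ \kappa\le(r_2,\ell^\infty)+(\ell,r_2^\infty). \]
Since $\sum_{a\le A}(a,b^\infty)\ll A(Ab)^\eps$, the sum of $\kappa$ over all $\cN$ and $r_1\ne r_2$ is $\lle NJ/n_0^2$.

We apply Lemma \ref{lem:corr} with $Y=x_2$ and $H_*\asymp XJ$, which is admissible because $H=h\ell$ and $N^4\ll X$. By \eqref{eq:E} we have $E\ll\mathcal E\,n_0x/N$, where
\[ \mathcal E^2:=\frac{N^3x_2^2}{Zx^3}+\frac{ZN(XJ)^{1/2}}x\bigg(1+\frac{Zx}{x_2}\Big(\frac{Nx_2}{XJ}\Big)^{2\theta}\bigg). \]
For $G_1$ we use \eqref{eq:corr1} with $R'$ in place of $R$. For $G_2$ we take $Z=1$ and use \eqref{eq:corr2}. This gives
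\[ |S(G_1)|^2\lle x^2\Big(\frac ZJ+\frac Z{R'}+\mathcal E\Big),\qquad|S(G_2)|^2\lle x^2\Big(\frac1J+\frac1R+\frac{R'^2N}x\Big). \]
Here $R'^2N/x\ll x^{-2\delta}$, as $N\ll x^{5/18}$. To prove \eqref{eq:second} it therefore suffices to satisfy \eqref{eq:JZ} together with
\begin{equation}\label{eq:goal}
J=Zx^{2\delta}\le x^{\frac15}\quad\text{and}\quad x^{4\delta}\mathcal E^2\ll1.
\end{equation}

\subsection{The choice of parameters}

Changing $N$ by a bounded factor, we may assume $N_0\le N=x^\nu\le x_1^{1/4}$.

First let $x_1\le x_2$, so that $2\delta\le\nu\le1/4$ and $0\le\tau<5/28$. Take $Z=x^z$ with
\[ z:=\min(z_0,\nu-2\delta),\qquad z_0:=\max\big(0,\,2\tau+4\delta-\tfrac14\big). \]
Then $x^{4\delta}\mathcal E^2=x^{e_1}+x^{e_2}+x^{e_3}$, where
\begin{gather*}
e_1=3\nu+2\tau-z-1+4\delta,\qquad e_2=\nu+\tfrac12(3z+\tau-1)+5\delta,\\
e_3=e_2+z-\tau+\tfrac7{32}(\nu-z-2\delta).
\end{gather*}
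As a function of $\nu$, $z$ has slope $0$ or $1$, so each $e_i$ increases with $\nu$. At $\nu=1/4$ we have $z=z_0$, and all quantities are linear in $\tau$ between consecutive rows of the following table.
\[ \begin{array}{c|cc|ccc}
\tau&\delta&z_0&e_1&e_2&e_3\\\hline
0&1/24&0&-1/12&-1/24&-1/192\\
1/24&1/24&0&0&-1/48&-5/192\\
1/21&1/24&1/84&0&0&-5/2688\\
5/28&0&3/28&0&0&-9/224
\end{array} \]
Hence $e_i\le0$ throughout. The table also shows $z_0\le\tau$ and $z_0+2\delta\le3/28$. So \eqref{eq:JZ} and \eqref{eq:goal} hold.

Now let $x_1>x_2$, so that $\tau+2\delta\le\nu\le(1+\tau)/4$. Take $Z=1$ and $J=x^{2\delta}$. The first term of $x^{4\delta}\mathcal E^2$ has exponent $3\nu-1+4\delta\le-1/12$. The exponents of the other two are at most
\[ \nu+\frac{\tau-1}2+5\delta+\frac7{32}(\nu-\tau-2\delta)\le\frac{73}{16}\delta-\frac{25}{128}(1-3\tau), \]
which is negative because $\delta\le(1-3\tau)/24$. This proves \eqref{eq:second}, and with it Theorem \ref{thm:power}.

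\section{Proof of Theorem \ref{thm:log}}

Most of the mass of $d_k$ lies on integers with a small prime factor, and such a factor supplies a very short bilinear variable. This is the idea behind the orthogonality criterion of K\'atai \cite{Kat86} and Bourgain, Sarnak and Ziegler \cite{BSZ13}. We implement it with Ramar\'e's identity.

We may assume $\eta\le1/10$. Below, $C$ denotes constants that depend only on $k$, and $A$ is a constant that is large in terms of them. Put
\[ \cL:=\log x,\qquad\zeta:=1/\log\cL,\qquad R:=\exp\big((\log\cL)^3\big), \]
so that $R^{-\zeta}\ll\cL^{-A}$. An integer $0<|H|\le x^3$ has $\mathcal O(\cL)$ prime factors, and $p^\zeta\ll1$ for $p\le\cL^2$. Expanding into an Euler product, we therefore get
\begin{equation}\label{eq:rankin}
\sum_{a\mid H}d(a)^Ca^{\zeta-1}\ll(\log\cL)^{\mathcal O(1)}.
\end{equation}

\subsection{The main term}

By \eqref{eq:coeff} and \eqref{eq:rankin}, the coefficients of $P_{k,h}$ are $\ll(\log\cL)^C$, and the terms $q>R$ contribute $\ll\cL^CR^{-\zeta}$ to them. With \eqref{eq:classical} it follows that
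\[ \sum_{n\le x}d_k(n)d_R^\sharp(n+h)=\int_0^xP_{k,h}(\log\xi,\log(\xi+h))\,d\xi+\mathcal O(x). \]

Let $\mu_p$ be the probability measure on $\mathbb Z_p$ with density $(1-1/p)^{k-1}d_k(p^{v_p(n)})$. It is invariant under multiplication by units. Hence the coefficient of $u^{k-1}v$ in $P_{k,h}$ is $\prod_p\sigma_p/(k-1)!$, where
\[ \sigma_p=\sum_{j\ge0}\int\frac{c_{p^j}(n+h)}{p^j}\,d\mu_p(n)=\Big(1-\frac1p\Big)\int(1+v_p(n+h))\,d\mu_p(n). \]
The density is at least $(1-1/p)^{k-1}$, so $\sigma_p\ge1-1/p+(1-1/p)^{k-1}/p$. This lower bound is positive and equals $1+\mathcal O(p^{-2})$. The coefficient is therefore $\gg1$, and the main term is $\gg x\cL^k$.

\subsection{The remainder}

The integers $n\le x^{1-\eta/10}$ are negligible. It remains to prove
\begin{equation}\label{eq:logflat}
\sum_{n\in I}d_k(n)d_R^\flat(n+h)\ll y(\log\cL)^C
\end{equation}
for intervals $I\subset(y,2y]$ with $x^{1-\eta/10}\le y\le x$. Note that $Y:=y+h\ll y^{3/2-\eta/2}$.

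We use the following case of Henriot's bound \cite[Corollary 2]{Hen12}. If $g_1,g_2$ are multiplicative with $0\le g_i(n)\le d(n)^C$, and $1\le h\le y^2$, then
\begin{equation}\label{eq:henriot}
\sum_{n\asymp y}g_1(n)g_2(n+h)\ll y(\log\log y)^{\mathcal O(1)}\exp\Big(\sum_{p\le y}\frac{g_1(p)+g_2(p)-2}p\Big).
\end{equation}
By \eqref{eq:sharp} we have $|d_R^\flat(n)|\ll d(n)+\cL(\log R)g_R(n)$ for $n\le x^2$, where $g_R(n)$ counts the divisors of $n$ that have no prime factor above $R$.

Let $\cP$ be the set of primes $p\nmid h$ with $\cL^A<p\le x^{\eta/10}$, and let $\omega_\cP(n)$ count the primes in $\cP$ dividing $n$. The sum of $1/p$ over $p\le y$ outside $\cP$ is at most $2\log\log\cL+\mathcal O_{A,\eta}(1)$. Apply \eqref{eq:henriot} with $g_1=d_k\cdot1_{\omega_\cP=0}$, and with $g_2=d$ or $g_2=g_R$. This shows that the integers with $\omega_\cP(n)=0$ contribute $\ll y(\log\cL)^C$ to \eqref{eq:logflat}.

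For the other $n$ we have
\[ d_k(n)=\sum_{mp=n,\ p\in\cP}\alpha_m,\qquad\alpha_m:=\frac{k\,d_k(m)}{1+\omega_\cP(m)}, \]
unless $p^2\mid n$ for some $p\in\cP$. There are $\ll y\cL^{-A}$ such exceptions. By Cauchy--Schwarz and \eqref{eq:henriot}, they cause an error $\ll y\cL^{C-A/2}$.

Restrict $p$ to $(N,2N]$, and hence $m$ to $m\asymp M:=y/N$. Remove the condition $mp\in I$ by Perron's formula and apply Cauchy--Schwarz in $m$. The square of the sum is then
\[ \ll\cL^CM\sum_{\substack{p_1,p_2\in\cP\\N<p_1,p_2\le2N}}\Big|\sum_mw(m)d_R^\flat(p_1m+h)d_R^\flat(p_2m+h)\Big|, \]
with $w$ adapted to an interval $m\asymp M$. By \eqref{eq:henriot}, the terms $p_1=p_2$ contribute $\ll\cL^CMy\ll y^2\cL^{C-A}$.

For $p_1\ne p_2$ we use \eqref{eq:corr1} with $X=Y$ and $H_*\asymp YN$. Here $\kappa=2$, and \eqref{eq:rankin} gives $\Delta\ll\cL^3R^{-\zeta}$. Moreover
\[ \frac{E^2}{M^2}\ll\frac{N^3Y^2}{y^3}+\frac{N^{3/2}Y^{1/2}}y\ll y^{-\frac\eta2}. \]
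So these terms also contribute $\ll y^2\cL^{C-A}$. Summing over the $\mathcal O(\cL)$ dyadic values of $N$ and taking $A$ large proves \eqref{eq:logflat}, and hence Theorem \ref{thm:log}.

\end{document}
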